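\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
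\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\title[Products of invariant ideals and local cohomology]{Products of invariant ideals of symmetric and skew-symmetric matrices, and their action on local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\bigoplus S_\lambda$ be the coordinate ring of the space of symmetric or skew-symmetric matrices, decomposed under the general linear group. We prove that $S_\nu$ lies in the product $S_\lambda\cdot S_\mu$ if and only if the Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$ is nonzero. This determines all products of invariant ideals and answers a question of Graham and Hunziker, who had derived the rule from Stanley's positivity conjecture for Jack polynomials. We show that the same rule governs the action of $S$ on local cohomology with support in maximal minors or sub-maximal Pfaffians, and we compute the annihilators and generalized socles of the local cohomology of their thickenings. The method also applies to arbitrary symmetric varieties.
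\end{abstract}

\maketitle

\section{Introduction}

The coordinate ring $S$ of a space of generic, symmetric or skew-symmetric complex matrices is a direct sum of pairwise non-isomorphic irreducible representations $S_\lambda$, indexed by partitions. Much of the theory of determinantal and Pfaffian thickenings depends on one fact about its ring structure: $S_\mu$ generates $S_\nu$ precisely when $\mu_i\leq\nu_i$ for all $i$ \cite{DEP,Ab,AdF}. Li and Perlman \cite{LP} proved the analogue for local cohomology with support in maximal minors and sub-maximal Pfaffians. From it they obtained the socle degrees for the thickenings of these ideals, answering a question of Zhang \cite{Zh} in those cases.

These results record the effect of multiplying by linear forms. To multiply two invariant ideals, or to apply an invariant ideal to a local cohomology module, one needs to know the span $S_\lambda\cdot S_\mu$ of all products of elements of $S_\lambda$ and $S_\mu$. This span is a quotient of $S_\lambda\otimes S_\mu$, and Graham and Hunziker \cite{GH} asked whether it is as large as possible.

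\begin{question}\label{question}
Suppose that $S_\nu$ is isomorphic to a subrepresentation of $S_\lambda\otimes S_\mu$. Is $S_\nu$ contained in $S_\lambda\cdot S_\mu$?
\end{question}

For generic matrices the answer is yes \cite[Theorem 7.2]{Wh}. For symmetric and skew-symmetric matrices, Graham and Hunziker used a result of Ruitenburg \cite{Ru} to show that a positive answer would follow from Stanley's conjecture on products of Jack polynomials \cite[Conjecture 8.3]{St}. To our knowledge no unconditional proof has been given.

We consider three settings. In each, $\lambda$ runs over the set $\mc P_n$ of partitions with at most $n$ parts, and $S=\bigoplus_\lambda S_\lambda$ \cite[Section 2.3]{We}.
\begin{enumerate}
\item Generic matrices: $S=\Sym(\CC^m\otimes\CC^n)$ with $m\geq n$, and $S_\lambda=\Schur_\lambda\CC^m\otimes\Schur_\lambda\CC^n$.
\item Symmetric matrices: $S=\Sym(\Sym^2\CC^n)$, and $S_\lambda=\Schur_{2\lambda}\CC^n$.
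\item Skew-symmetric matrices: $S=\Sym(\bigwedge^2\CC^m)$ with $n=\lfloor m/2\rfloor$, and $S_\lambda=\Schur_{\lambda^{(2)}}\CC^m$, where $\lambda^{(2)}=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$.
\end{enumerate}
Our main result, which is new in the last two settings, is the following. We write $c^\nu_{\lambda\mu}$ for the Littlewood--Richardson coefficient.

\begin{theorem}\label{main}
In each of the three settings, for all $\lambda,\mu\in\mc P_n$ we have
$$
S_\lambda\cdot S_\mu=\bigoplus_{\nu\in\mc P_n,\ c^\nu_{\lambda\mu}\neq0}S_\nu .
$$
Moreover, Question \ref{question} has a positive answer.
\end{theorem}

Let $I_\lambda$ be the ideal generated by $S_\lambda$. For an invariant ideal $\mf a$, let $\mc X(\mf a)=\{\lambda: S_\lambda\subseteq\mf a\}$.

\begin{corollary}\label{ideals}
We have $I_\lambda I_\mu=\sum I_\nu$, the sum being over all $\nu\in\mc P_n$ with $c^\nu_{\lambda\mu}\neq0$. For fixed $n$, matching ideals with the same set $\mc X$ gives bijections between the invariant ideals of the three settings, and these preserve sums, intersections, products and colon ideals.
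\end{corollary}

In particular we obtain $\mc X(\mf a^t)$ for every invariant ideal $\mf a$ of skew-symmetric matrices. This set is the input for the calculation of $\Ext^\bullet_S(S/\mf a^t,S)$ in \cite{Pe}.

Stanley's conjecture predicts that for every $\alpha>0$ the product of two Jack polynomials $P^{(\alpha)}_\lambda$ has the same support as the corresponding product of Schur polynomials. We confirm this prediction for the real and the quaternionic zonal polynomials.

\begin{corollary}\label{jack}
Let $\alpha=2$ or $\alpha=1/2$. The coefficient of $P^{(\alpha)}_\nu$ in $P^{(\alpha)}_\lambda P^{(\alpha)}_\mu$ is positive if $c^\nu_{\lambda\mu}\neq0$, and is zero otherwise.
\end{corollary}

We now turn to the modules studied in \cite{LP}. Let $J$ be either the ideal $I$ of maximal minors of a generic matrix with $m>n$, or the ideal $\Pf$ of $2n\times2n$ Pfaffians of a skew-symmetric matrix of size $m=2n+1$. For $1\leq s\leq n$, put $j=s(m-n)$ if $J=I$, and $j=2s$ if $J=\Pf$. The nonzero local cohomology modules with support in $J$ are the modules $H=H^{j+1}_J(S)$. Each is a multiplicity-free sum of irreducible representations $H_\mu$, where $\mu$ runs over an explicit set $W\subseteq\ZZ^n$ of dominant weights (see Section \ref{moduleSection}).

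\begin{theorem}\label{mainLC}
For $\lambda\in\mc P_n$ and $\mu\in W$ we have
$$
S_\lambda\cdot H_\mu=\bigoplus_{\nu\in W,\ c^\nu_{\lambda\mu}\neq0}H_\nu .
$$
\end{theorem}

The structure theorem of \cite{LP} for these modules amounts to the case $\lambda=(1)$. In Theorem \ref{extTheorem} we use the general case to find, for every invariant ideal $\mf a$, the submodule of $H^i_{\mf m}(S/J^t)$ killed by $\mf a$. Here $\mf m$ is the homogeneous maximal ideal, and $\mf a=\mf m$ gives the socle. We also obtain the annihilators, which Simper \cite{Si} determined for maximal minors when $s=n$. Below, $(a^r)$ is the partition with $r$ parts equal to $a$.

\begin{corollary}\label{annihilators}
Let $1\leq s\leq n$.
\begin{enumerate}
\item For $t\geq s$, the annihilator of $\Ext^{s(m-n)+1}_S(S/I^t,S)$ is $I_{((t-s+1)^{n-s+1})}$.
\item For $t\geq2s-1$, the annihilator of $\Ext^{2s+1}_S(S/\Pf^t,S)$ is $I_{((t-2s+2)^{n-s+1})}$.
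\end{enumerate}
\end{corollary}

Question \ref{question} also makes sense for the coordinate ring $R=\bigoplus R_\lambda$ of a symmetric variety $G/K$, where $G$ is connected reductive, $K$ is the fixed group of an involution, and $R_\lambda$ has highest weight $\lambda$. Our method answers it up to a factor of two in general. It also gives the exact rule when the restricted root system has type $A_{n-1}$, in which case the weights $\lambda$ are identified with dominant weights of $\SL_n$.

\begin{theorem}\label{mainSym}
\begin{enumerate}
\item For any symmetric variety, if $R_\nu$ is isomorphic to a subrepresentation of $R_\lambda\otimes R_\mu$, then $R_{2\nu}\subseteq R_{2\lambda}\cdot R_{2\mu}$.
\item Let $G/K$ be one of $(\SL_n\times\SL_n)/\SL_n$, $\SL_n/\SO_n$, $\SL_{2n}/\Sp_{2n}$, $\Spin_{d+1}/\Spin_d$ (with $d\geq2$, $n=2$), or $E_6/F_4$ (with $n=3$). Then $R_\nu\subseteq R_\lambda\cdot R_\mu$ if and only if $\nu$ occurs in the tensor product of the $\SL_n$-representations with highest weights $\lambda$ and $\mu$.
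\end{enumerate}
\end{theorem}

The rule in (2) was studied by Bravi and Gandini \cite{BG}, again on the basis of Stanley's conjecture. It is classical for the group and for the spheres. The symplectic counterparts of our results are known: the Horn problem has the same answer for real, complex and quaternionic matrices \cite{Fu}, and O'Shea and Sjamaar \cite{OS} compare moment polytopes for general symmetric pairs. Such statements concern cones, and they do not decide whether an individual product is nonzero.

The argument and the paper are organized as follows.
\begin{enumerate}
\item In Section \ref{symSection} we construct, for symmetric matrices, an equivariant bilinear map $\Schur_\lambda\CC^n\times\Schur_\lambda\CC^n\to S_\lambda$ whose value at the identity matrix is positive definite on real vectors. If $u\in\Schur_\lambda\RR^n\otimes\Schur_\mu\RR^n$ is a highest weight vector of weight $\nu$, then $u\otimes u$ produces an element of $S_\nu$ lying in $S_\lambda\cdot S_\mu$, and positivity shows that it is nonzero. The converse is the saturation theorem of Knutson and Tao.
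\item In Section \ref{skewSection} we pass to skew-symmetric matrices by transposing Young diagrams.
\item In Section \ref{lcSection} we carry the rule over to local cohomology, using a Grassmannian as in \cite{LP}. The additional ingredient is the injectivity statement in Lemma \ref{injective}.
\item In Section \ref{varietySection} we treat symmetric varieties and Jack polynomials.
\end{enumerate}

\section{Preliminaries}

\subsection{Representation theory}
Let $\ZZ^n_{\dom}$ be the set of weakly decreasing sequences in $\ZZ^n$, ordered componentwise. For $\lambda\in\ZZ^n_{\dom}$, let $\Schur_\lambda\CC^n$ be the irreducible representation of $\GL_n(\CC)$ with highest weight $\lambda$, and put $|\lambda|=\sum\lambda_i$. We let $c^\nu_{\lambda\mu}$ be the multiplicity of $\Schur_\nu\CC^n$ in $\Schur_\lambda\CC^n\otimes\Schur_\mu\CC^n$. It is unchanged when the same multiple of $(1^n)$ is added to $\mu$ and $\nu$. For partitions it is the usual Littlewood--Richardson coefficient. It then does not depend on $n$, and $c^{\nu'}_{\lambda'\mu'}=c^\nu_{\lambda\mu}$, where the prime denotes the conjugate partition.

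\begin{theorem}[Knutson--Tao \cite{KT}]\label{saturation}
If $c^{k\nu}_{k\lambda,k\mu}\neq0$ for some $k\geq1$, then $c^\nu_{\lambda\mu}\neq0$.
\end{theorem}

\subsection{Inverting the determinant or the Pfaffian}\label{localization}
Consider square generic matrices, symmetric matrices, or skew-symmetric matrices of even size. Then $S_{(1^n)}$ is spanned by the determinant or the Pfaffian, which we call $\delta$, and $S_{\mu+(1^n)}=\delta S_\mu$. This formula defines $S_\mu$ for all $\mu\in\ZZ^n_{\dom}$, and gives a multiplicity-free decomposition
$$
S[\delta^{-1}]=\bigoplus_{\mu\in\ZZ^n_{\dom}}S_\mu .
$$
Multiplying by powers of $\delta$ shows that the product formula in Theorem \ref{main} implies the same formula in $S[\delta^{-1}]$, with all indices in $\ZZ^n_{\dom}$.

\subsection{Cohomology on Grassmannians}\label{bottSection}
Let $V=\CC^m$ and $k<m$. Let $\GG$ be the Grassmannian of $k$-dimensional quotients of $V$, with tautological sequence $0\to\mc R\to V\otimes\mc O_\GG\to\mc Q\to0$. Bott's theorem \cite[Corollary 4.1.9]{We} describes the cohomology of $\Schur_\kappa\mc Q\otimes\Schur_\epsilon\mc R$ in terms of the sequence $(\kappa,\epsilon)+\rho$, where $\rho=(m-1,\dots,1,0)$. If this sequence has a repeated entry, all cohomology vanishes. Otherwise there is one nonzero group, in degree equal to the number of inversions, and its highest weight is found by sorting the sequence and subtracting $\rho$.

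Fix $0\leq r<k$ and put $j=(m-k)(k-r)$. It follows that $H^j(\GG,\Schur_\kappa\mc Q)\neq0$ if and only if $\kappa$ belongs to
$$
\mc W=\{\kappa\in\ZZ^k_{\dom}:\ \kappa_r\geq r-k,\ \kappa_{r+1}\leq r-m\},
$$
where the first condition is vacuous for $r=0$. For such $\kappa$ the group is $\Schur_{\kappa[r]}V$, where
$$
\kappa[r]=(\kappa_1,\dots,\kappa_r,(r-k)^{m-k},\kappa_{r+1}+m-k,\dots,\kappa_k+m-k).
$$

Let $\pi$ be a partition with at most $k$ parts. A $\GL_k$-equivariant map $\psi:\Schur_\pi\CC^k\otimes\Schur_\kappa\CC^k\to\Schur_\eta\CC^k$ gives maps of bundles $\Schur_\pi V\otimes\Schur_\kappa\mc Q\to\Schur_\pi\mc Q\otimes\Schur_\kappa\mc Q\to\Schur_\eta\mc Q$, and hence a map
$$
\psi_*:\Schur_\pi V\otimes H^j(\GG,\Schur_\kappa\mc Q)\longrightarrow H^j(\GG,\Schur_\eta\mc Q).
$$

\begin{lemma}\label{injective}
If $\kappa,\eta\in\mc W$ and $\psi\neq0$, then $\psi_*\neq0$.
\end{lemma}

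\begin{proof}
First let $\pi=(1)$, where we follow the argument of \cite{LP}. By Pieri's rule, the kernel $\mc K$ of the surjection $V\otimes\Schur_\kappa\mc Q\to\Schur_\eta\mc Q$ has a filtration whose factors are $\Schur_\kappa\mc Q\otimes\mc R$ and bundles $\Schur_\zeta\mc Q$ with $\zeta\geq\kappa$. For each factor, the first $r$ entries of the sequence in Bott's theorem are at least $m-k$, and the last $m-k$ entries are at most $m-k$. So every inversion pairs one of the positions $r+1,\dots,k$ with one of the last $m-k$ positions, and there are at most $j$ inversions. Thus $H^{j+1}(\GG,\mc K)=0$, and $\psi_*$ surjects onto a nonzero space.

In general put $d=|\pi|$. The functor $\Schur_\pi$ is a quotient of the $d$-th tensor power. It therefore suffices to show that $\phi\mapsto\phi_*$ is injective on the space of equivariant maps
$$
\phi:(\CC^k)^{\otimes d}\otimes\Schur_\kappa\CC^k\longrightarrow\Schur_\eta\CC^k,
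$$
where $\phi_*$ is defined as above with $V^{\otimes d}$ in place of $\Schur_\pi V$. By Pieri's rule this space has a basis $\{\phi_C\}$ indexed by the chains $C=(\kappa=\kappa^0<\kappa^1<\dots<\kappa^d=\eta)$ in $\ZZ^k_{\dom}$ that add one box at a time. The map $\phi_C$ is the composite of the corresponding Pieri projections.

Since $\kappa\leq\kappa^i\leq\eta$, every $\kappa^i$ lies in $\mc W$. By the first case, $(\phi_C)_*$ is a composite of nonzero equivariant maps $V\otimes\Schur_{\kappa^{i-1}[r]}V\to\Schur_{\kappa^i[r]}V$. It is therefore a nonzero multiple of the analogous basis element for $\GL(V)$, indexed by the chain $(\kappa^i[r])_i$. Distinct chains $C$ give distinct chains $(\kappa^i[r])_i$, so the maps $(\phi_C)_*$ are linearly independent.
\end{proof}

\section{Generic and symmetric matrices}\label{symSection}

\subsection{Products for generic matrices}
We recall why Theorem \ref{main} holds in this setting. If $X$ is the generic matrix, then $S_\lambda$ is spanned by the entries of $\Schur_\lambda(X)$. Hence $S_\lambda\cdot S_\mu$ is spanned by the entries of $\Schur_\lambda(X)\otimes\Schur_\mu(X)$. After constant changes of bases, this matrix is block diagonal with $c^\nu_{\lambda\mu}$ blocks equal to $\Schur_\nu(X)$ for each $\nu$. This gives the product formula. If $S_\nu$ occurs in $S_\lambda\otimes S_\mu$, then $c^\nu_{\lambda\mu}\neq0$, so Question \ref{question} has a positive answer.

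\subsection{A positive definite pairing}
Now let $S=\Sym(\Sym^2\CC^n)$ be the ring of polynomial functions on symmetric bilinear forms on $\CC^n$, and let $G=\GL_n(\CC)$. Let $q$ be the standard form. Its stabilizer is $\Or_n(\CC)$, and its orbit is the set of nondegenerate forms, which has coordinate ring $S[\delta^{-1}]$. We write $V_\lambda=\Schur_\lambda\CC^n$ and $V_\lambda(\RR)=\Schur_\lambda\RR^n$.

The averaging in the next proof is the usual construction of a spherical vector in the Cartan--Helgason theorem \cite[Chapter V, \S4]{He}. We use the fact that the result, viewed as a bilinear form on $V_\lambda$, is definite.

\begin{lemma}\label{positive}
For every $\lambda\in\mc P_n$ there is a $G$-equivariant linear map $\Phi_\lambda:V_\lambda\otimes V_\lambda\to S_\lambda$ such that
$$
b_\lambda(v,w)=\Phi_\lambda(v\otimes w)(q)
$$
is a positive definite real symmetric bilinear form on $V_\lambda(\RR)$.
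\end{lemma}

\begin{proof}
Let $\xi\in V_\lambda(\RR)^*$ be a lowest weight vector, of weight $-\lambda$. Then $\xi\otimes\xi$ is a lowest weight vector of weight $-2\lambda$, so it generates an irreducible subrepresentation $C\subseteq V_\lambda^*\otimes V_\lambda^*$ isomorphic to $V_{2\lambda}^*$. Integrating over the compact group $\Or(n)$, we define
$$
b_\lambda=\int_{\Or(n)}k\xi\otimes k\xi\;dk\ \in\ C .
$$
This vector is fixed by $\Or(n)$, and hence by its Zariski closure $\Or_n(\CC)$.

For $v\in V_\lambda(\RR)$ we have $b_\lambda(v,v)=\int\langle k\xi,v\rangle^2\,dk\geq0$, with equality only if $v$ is annihilated by all $k\xi$. By the Gram--Schmidt process, every element of $\GL_n(\RR)$ is an orthogonal matrix times a lower triangular matrix, and the latter preserves the line through $\xi$. Hence $\Or(n)\xi$ and $\GL_n(\RR)\xi$ have the same complex span. This span is $V_\lambda^*$, since $V_\lambda^*$ is irreducible and $\GL_n(\RR)$ is Zariski dense in $G$. Thus $b_\lambda$ is positive definite.

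For $z\in V_\lambda\otimes V_\lambda$, define a regular function on $Gq\cong G/\Or_n(\CC)$ by
$$
\Phi_\lambda(z)(gq)=\langle g\,b_\lambda,z\rangle .
$$
This gives an equivariant map $\Phi_\lambda:V_\lambda\otimes V_\lambda\to S[\delta^{-1}]$ with $\Phi_\lambda(v\otimes w)(q)=b_\lambda(v,w)$. Since $gb_\lambda\in C$ for all $g$, the map factors through $C^*\cong V_{2\lambda}$. The only copy of $V_{2\lambda}$ in $S[\delta^{-1}]$ is $S_\lambda$, so the image lies in $S_\lambda$.
\end{proof}

\subsection{Products for symmetric matrices}

\begin{proof}[Proof of Theorem \ref{main} for symmetric matrices]
As $S$ is multiplicity-free, $S_\lambda\cdot S_\mu$ is a direct sum of some of the $S_\nu$. If $S_\nu$ is one of them, then it occurs in $S_\lambda\otimes S_\mu$. If $S_\nu$ occurs in $S_\lambda\otimes S_\mu$, then $c^{2\nu}_{2\lambda,2\mu}\neq0$, and so $c^\nu_{\lambda\mu}\neq0$ by Theorem \ref{saturation}. Both assertions will therefore follow once we show that $c^\nu_{\lambda\mu}\neq0$ implies $S_\nu\subseteq S_\lambda\cdot S_\mu$.

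Suppose that $c^\nu_{\lambda\mu}\neq0$. The highest weight vectors of weight $\nu$ in $V_\lambda\otimes V_\mu$ are the solutions of a linear system with real coefficients, so there is a nonzero one of the form
$$
u=\sum_i v_i\otimes w_i\in V_\lambda(\RR)\otimes_\RR V_\mu(\RR).
$$
Consider the polynomial
$$
F=\sum_{i,l}\Phi_\lambda(v_i\otimes v_l)\cdot\Phi_\mu(w_i\otimes w_l)\ \in\ S_\lambda\cdot S_\mu .
$$
It is the image of $u\otimes u$ under an equivariant map $(V_\lambda\otimes V_\mu)^{\otimes2}\to S$. So $F$ is either zero or a highest weight vector of weight $2\nu$, and in both cases $F\in S_\nu$. A tensor product of positive definite forms is positive definite, so
$$
F(q)=\sum_{i,l}b_\lambda(v_i,v_l)\,b_\mu(w_i,w_l)=(b_\lambda\otimes b_\mu)(u,u)>0 .
$$
Thus $S_\lambda\cdot S_\mu$ contains a nonzero element of the irreducible representation $S_\nu$, and hence contains $S_\nu$.
\end{proof}

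\begin{example}
Let $X=(x_{il})$ be the generic symmetric matrix. For $\lambda=\mu=(1)$ we may take $\Phi_{(1)}(e_i\otimes e_l)=x_{il}$, and the vector $u=e_1\otimes e_2-e_2\otimes e_1$ gives $F=2(x_{11}x_{22}-x_{12}^2)$. In general one cannot take for $\Phi_\lambda$ the entries of $\Schur_\lambda(X)$, as one does for generic matrices. For instance, the entries of $\Sym^2(X)$ span $S_{(2)}\oplus S_{(1,1)}$. Lemma \ref{positive} says that positivity survives the projection onto $S_\lambda$.
\end{example}

\section{Skew-symmetric matrices}\label{skewSection}

\subsection{Products for skew-symmetric matrices}
We use the standard transposition duality between $\Sym(\Sym^2)$ and $\Sym(\bigwedge^2)$ (see \cite{SS}), in the following concrete form. To a representation $M$ of the symmetric group $\mf S_d$ one attaches the functor $F_M(V)=(M\otimes V^{\otimes d})_{\mf S_d}$. This construction is exact in $M$, sends the irreducible representation $[\kappa]$ to $\Schur_\kappa$, and sends induction products to tensor products. We have $[\kappa]\otimes\sgn=[\kappa']$.

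Let $B_d\subseteq\mf S_{2d}$ be the stabilizer of the matching $\{1,2\},\dots,\{2d-1,2d\}$, and put
$$
M_d^+=\Ind_{B_d}^{\mf S_{2d}}\mathbf 1,\qquad M_d^-=\Ind_{B_d}^{\mf S_{2d}}(\sgn|_{B_d})=M_d^+\otimes\sgn .
$$
The character $\sgn|_{B_d}$ is $-1$ on the transposition of a pair and is trivial on permutations of the pairs. Hence $F_{M_d^+}=\Sym^d(\Sym^2)$ and $F_{M_d^-}=\Sym^d(\bigwedge^2)$, and
$$
M_d^+=\bigoplus_{|\lambda|=d}[2\lambda],\qquad M_d^-=\bigoplus_{|\lambda|=d}[\lambda^{(2)}],\qquad [\lambda^{(2)}]=[2\lambda']\otimes\sgn .
$$
Multiplication in the two algebras corresponds to the natural surjections
$$
\pi^\pm:\Ind_{\mf S_{2a}\times\mf S_{2b}}^{\mf S_{2a+2b}}(M_a^\pm\boxtimes M_b^\pm)\longrightarrow M_{a+b}^\pm
$$
that come from the inclusion $B_a\times B_b\subseteq B_{a+b}$. Under the identifications above, $\pi^-=\pi^+\otimes\sgn$.

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
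Let $N^+(\lambda,\mu)$ be the image of $\Ind([2\lambda]\boxtimes[2\mu])$ under $\pi^+$, and let $N^-(\lambda,\mu)$ be the image of $\Ind([\lambda^{(2)}]\boxtimes[\mu^{(2)}])$ under $\pi^-$. By exactness, for matrices of any size, $S_\lambda\cdot S_\mu$ is the value of the functor attached to $N^+(\lambda,\mu)$ in the symmetric setting, and to $N^-(\lambda,\mu)$ in the skew-symmetric setting.

Applying the result of Section \ref{symSection} to matrices of size at least $2(|\lambda|+|\mu|)$, we find that $N^+(\lambda',\mu')$ is the sum of the $[2\nu']$ with $c^{\nu'}_{\lambda'\mu'}\neq0$. Therefore
$$
N^-(\lambda,\mu)=N^+(\lambda',\mu')\otimes\sgn=\bigoplus_{c^\nu_{\lambda\mu}\neq0}[\nu^{(2)}].
$$
Evaluating on $\CC^m$ gives the product formula, because $\Schur_{\nu^{(2)}}\CC^m\neq0$ exactly when $\nu\in\mc P_n$. Finally, the multiplicity of $S_\nu$ in $S_\lambda\otimes S_\mu$ is $c^{\nu^{(2)}}_{\lambda^{(2)}\mu^{(2)}}=c^{2\nu'}_{2\lambda',2\mu'}$. If it is nonzero, then $c^\nu_{\lambda\mu}\neq0$ by Theorem \ref{saturation}. This answers Question \ref{question}.
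\end{proof}

\subsection{Invariant ideals}

\begin{proof}[Proof of Corollary \ref{ideals}]
The first assertion follows from $I_\lambda I_\mu=S\cdot(S_\lambda\cdot S_\mu)$. In each setting, the invariant ideals are the sums $\bigoplus_{\lambda\in\mc X}S_\lambda$ with $\mc X\subseteq\mc P_n$ closed upwards. Sums and intersections of ideals correspond to unions and intersections of such sets. By Theorem \ref{main},
$$
\mc X(\mf a\mf b)=\{\nu\in\mc P_n:\ c^\nu_{\lambda\mu}\neq0\text{ for some }\lambda\in\mc X(\mf a),\ \mu\in\mc X(\mf b)\},
$$
which does not depend on the setting. The ideal $\mf a:\mf b$ is the largest invariant ideal $\mf c$ with $\mf c\mf b\subseteq\mf a$, so it is preserved as well.
\end{proof}

\section{Local cohomology modules}\label{lcSection}

In this section $J=I$ or $J=\Pf$, and $s$, $j$ and $H=H^{j+1}_J(S)$ are as in the introduction. We put $p=n-s$.

\subsection{The action of $S$ on $H$}\label{moduleSection}
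We use Section \ref{bottSection} with $(k,r)=(n,p)$ if $J=I$, and with $(k,r)=(2n,2p)$ if $J=\Pf$. In both cases $j=(m-k)(k-r)$.

Let $O=\Spec S\setminus V(J)$ be the set of matrices of maximal rank. Each point of $O$ comes from a nondegenerate element of $(Q\otimes\CC^n)^*$, respectively of $(\bigwedge^2Q)^*$, for a unique $k$-dimensional quotient $Q$ of $\CC^m$. This makes $O$ a bundle over $\GG$ with fibre $\Spec\overline S[\delta^{-1}]$, where $\overline S$ is $\Sym(\CC^n\otimes\CC^n)$, respectively $\Sym(\bigwedge^2\CC^{2n})$. The projection is affine, and the direct image of $\mc O_O$ is the sheaf of algebras
$$
\mc A=\bigoplus_{\mu\in\ZZ^n_{\dom}}\mc A_\mu,\qquad
\mc A_\mu=\begin{cases}\Schur_\mu\mc Q\otimes\Schur_\mu\CC^n&\text{if }J=I,\\ \Schur_{\mu^{(2)}}\mc Q&\text{if }J=\Pf.\end{cases}
$$
Since $j\geq1$, we have isomorphisms of $S$-modules
$$
H\cong H^j(O,\mc O_O)\cong H^j(\GG,\mc A).
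$$
Here $S_\lambda$ acts through the map $S_\lambda\otimes\mc O_\GG\to\mc A_\lambda$ induced by the tautological quotient. Put $H_\mu=H^j(\GG,\mc A_\mu)$. By Bott's theorem, $H_\mu\neq0$ if and only if $\mu$ lies in
$$
W=\{\mu\in\ZZ^n_{\dom}:\ \mu_p\geq u,\ \mu_{p+1}\leq v\},\qquad
(u,v)=\begin{cases}(-s,\,-s-m+n)&\text{if }J=I,\\ (-2s,\,-2s-1)&\text{if }J=\Pf.\end{cases}
$$
For $\mu\in W$, the representation $H_\mu$ is $\Schur_{\mu[p]}\CC^m\otimes\Schur_\mu\CC^n$, respectively $\Schur_{\mu^{(2)}[2p]}\CC^m$. These are irreducible and pairwise non-isomorphic, and they are the components listed in \cite{RWW,LP}.

\begin{proof}[Proof of Theorem \ref{mainLC}]
Let $\nu\in W$. As $H$ is multiplicity-free, $H_\nu\subseteq S_\lambda\cdot H_\mu$ if and only if the component $S_\lambda\otimes H_\mu\to H_\nu$ of the multiplication is nonzero. This component is obtained by applying $H^j(\GG,-)$ to
$$
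S_\lambda\otimes\mc A_\mu\longrightarrow\mc A_\lambda\otimes\mc A_\mu\longrightarrow\mc A_\nu .
$$
The second arrow is the map of bundles associated with the component $\psi:\overline S_\lambda\otimes\overline S_\mu\to\overline S_\nu$ of the multiplication in $\overline S[\delta^{-1}]$. By Theorem \ref{main} and Section \ref{localization}, $\psi\neq0$ if and only if $c^\nu_{\lambda\mu}\neq0$. It remains to show that a nonzero $\psi$ induces a nonzero map on cohomology.

For $J=\Pf$ this is Lemma \ref{injective}, with $\pi=\lambda^{(2)}$, $\kappa=\mu^{(2)}$ and $\eta=\nu^{(2)}$. For $J=I$, write $\psi=\sum_a\psi_a\otimes\chi_a$, where the $\psi_a$ are nonzero equivariant maps for the first copy of $\GL_n$, and the $\chi_a$ are linearly independent equivariant maps for the second copy. The induced map is $\sum_a(\psi_a)_*\otimes\chi_a$, and it is nonzero by Lemma \ref{injective}.
\end{proof}

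\subsection{Calculation of annihilators and generalized socles}
Let $E=\Ext^{j+1}_S(S/J^t,S)$. Put $w=-t-m+n$ if $J=I$, and $w=-t-2$ if $J=\Pf$. By the results of Raicu, Weyman and Witt \cite[Sections 4 and 5]{RWW}, as recalled in \cite[Sections 3.3 and 4.3]{LP}, the natural map $E\to H$ is injective with image
$$
\bigoplus_{\mu\in W,\ \mu_n\geq w}H_\mu .
$$
All other modules $\Ext^i_S(S/J^t,S)$ vanish. Let $b=v-w$, so that $b=t-s$ for $J=I$ and $b=t-2s+1$ for $J=\Pf$. Then $E\neq0$ exactly when $b\geq0$, which we now assume. The weights that occur in $E$ are
$$
\mu(\sigma,\tau)=(u+\sigma_1,\dots,u+\sigma_p,\ w+\tau_1,\dots,w+\tau_s),\qquad\sigma\in\mc P_p,\quad\tau\in\mc P_s,\quad\tau_1\leq b .
$$
We call such pairs $(\sigma,\tau)$ admissible, and we write $E_{\sigma,\tau}=H_{\mu(\sigma,\tau)}$.

Let $D=\dim S$, and let $(-)^\vee$ denote the graded Matlis dual. Graded local duality \cite[Theorem 3.6.19]{BH} gives, for every homogeneous ideal $\mf a$,
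$$
\bigl(0:_{H^{D-j-1}_{\mf m}(S/J^t)}\mf a\bigr)^\vee\cong(E/\mf aE)(-D).
$$
The next theorem therefore describes the part of the local cohomology of $S/J^t$ that is killed by an invariant ideal.

\begin{theorem}\label{extTheorem}
In the following, $(\sigma,\tau)$ runs over admissible pairs.
\begin{enumerate}
\item For $\lambda\in\mc P_n$, the product $S_\lambda\cdot E_{\emptyset,\emptyset}$ is the sum of the $E_{\sigma,\tau}$ with $c^\lambda_{\sigma\tau}\neq0$.
\item For an invariant ideal $\mf a$, the representation $E/\mf aE$ is the sum of the $E_{\sigma,\tau}$ such that $c^\lambda_{\sigma\tau}=0$ for all $\lambda\in\mc X(\mf a)$.
\item We have $\Ann_S(E)=I_{((b+1)^{p+1})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu^0=\mu(\emptyset,\emptyset)$. Since $v<u$, the skew diagram $\mu(\sigma,\tau)/\mu^0$ consists of translates of $\sigma$ and $\tau$ that share no row or column. Its skew Schur function is the product of the Schur functions of $\sigma$ and $\tau$. Hence $c^{\mu(\sigma,\tau)}_{\lambda\mu^0}=c^\lambda_{\sigma\tau}$, and (1) follows from Theorem \ref{mainLC}.

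Taking $\lambda=\sigma+\tau$ in (1) shows that $E=S\cdot E_{\emptyset,\emptyset}$. So $\mf aE=\mf a\cdot E_{\emptyset,\emptyset}$, which gives (2).

The annihilator is an invariant ideal. By (1), it contains $S_\lambda$ exactly when $c^\lambda_{\sigma\tau}=0$ for all admissible pairs. If $\lambda_{p+1}\leq b$, then $\sigma=(\lambda_1,\dots,\lambda_p)$ and $\tau=(\lambda_{p+1},\dots,\lambda_n)$ form an admissible pair with $c^\lambda_{\sigma\tau}=1$. Conversely, if $c^\lambda_{\sigma\tau}\neq0$ for an admissible pair, then Weyl's inequality \cite{Fu} gives $\lambda_{p+1}\leq\sigma_{p+1}+\tau_1\leq b$. So the annihilator is the sum of the $S_\lambda$ with $\lambda_{p+1}\geq b+1$, which is (3).
\end{proof}

Corollary \ref{annihilators} is part (3). For $\mf a=\mf m$, part (2) gives $E/\mf mE=E_{\emptyset,\emptyset}$. This lies in degree $pu+sw$, in agreement with \cite{LP}.

\begin{example}
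Take $7\times7$ skew-symmetric matrices and $E=\Ext^5_S(S/\Pf^4,S)$, so that $n=3$, $s=2$ and $p=b=1$. The components of $E$ are
$$
E_{(a),\tau}=\Schur_{(a-4,\,a-4,\,-4,\,\tau_1-5,\,\tau_1-5,\,\tau_2-5,\,\tau_2-5)}\CC^7,\qquad a\geq0,\quad\tau\in\{\emptyset,(1),(1,1)\}.
$$
We have $S_{(2,1)}\cdot E_{\emptyset,\emptyset}=E_{(2),(1)}\oplus E_{(1),(1,1)}$, and the annihilator of $E$ is $I_{(2,2)}$. For the ideal $I_{(1,1)}$ of $4\times4$ Pfaffians, the quotient $E/I_{(1,1)}E$ is the sum of $E_{\emptyset,(1)}$ and all the $E_{(a),\emptyset}$.
\end{example}

\section{Symmetric varieties}\label{varietySection}

Let $G$ be a connected complex reductive group, and let $K$ be the fixed group of an involution. The ring $R=\CC[G/K]$ is multiplicity-free. We now write $V_\lambda$ for the irreducible representation of $G$ with highest weight $\lambda$, and $R_\lambda$ for its copy in $R$ when there is one.

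\subsection{A sufficient condition for inclusion in a product}
Choose a real form $G_\RR$ in which $K_0=K\cap G_\RR$ is a maximal compact subgroup. The groups $G_\RR$ and $K_0$ are Zariski dense in $G$ and $K$. Let $G_\RR=K_0AN=K_0AN^-$ be opposite Iwasawa decompositions. Let $M$ be the centralizer of $A$ in $K_0$, and let $\mf t$ be the Lie algebra of a maximal torus of $M$. We take weights with respect to $\mf t\oplus\operatorname{Lie}A$, with a positive system that contains the roots of $N$.

For a dominant weight $\lambda$, let $\widehat\lambda$ be the weight equal to $2\lambda$ on $\operatorname{Lie}A$ and to $0$ on $\mf t$. The highest weights occurring in $R$ vanish on $\mf t$ \cite[Chapter V, \S4]{He}, so for them $\widehat\lambda=2\lambda$. Thus the following result contains Theorem \ref{mainSym}(1).

\begin{theorem}\label{general}
Let $\lambda,\mu,\nu$ be dominant weights of $G$ such that $V_\nu$ occurs in $V_\lambda\otimes V_\mu$. Then $\widehat\lambda$, $\widehat\mu$ and $\widehat\nu$ occur in $R$, and $R_{\widehat\nu}\subseteq R_{\widehat\lambda}\cdot R_{\widehat\mu}$.
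\end{theorem}

\begin{proof}
For a representation $V$ of $G$, the conjugate space $\overline V$ is a representation of $G_\RR$, and this action extends to $G$. The subspace $(V_\lambda^*)^{N^-}$ is stable under $M$, and $A$ acts on it by the real character $e^{-\lambda}$. Let $(\xi_a)$ be an orthonormal basis of this subspace for an $M$-invariant inner product. Then $z=\sum_a\xi_a\otimes\overline{\xi_a}$ is fixed by $MN^-$, and $A$ acts on it by $e^{-2\lambda}$. So $z$ is a lowest weight vector of weight $-\widehat\lambda$, and it generates a copy of $V_{\widehat\lambda}^*$.

The average $b_\lambda=\int_{K_0}kz\,dk$ is a $K$-fixed vector in this copy. As a Hermitian form on $V_\lambda$ it satisfies
$$
b_\lambda(v,v)=\int_{K_0}\sum_a|\langle k\xi_a,v\rangle|^2\,dk .
$$
It is positive definite, because $G_\RR=K_0AN^-$ implies that the vectors $k\xi_a$ span $V_\lambda^*$. As in Lemma \ref{positive}, the formula $\Phi_\lambda(y)(gK)=\langle gb_\lambda,y\rangle$ defines a nonzero equivariant map $\Phi_\lambda:V_\lambda\otimes\overline{V_\lambda}\to R$ with image $R_{\widehat\lambda}$.

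Now fix an embedding $V_\nu\subseteq V_\lambda\otimes V_\mu$, and let $(u_a)$ be an orthonormal basis of $V_\nu^N$ for an $M$-invariant inner product. By the same reasoning, $\sum_au_a\otimes\overline{u_a}$ is a highest weight vector of weight $\widehat\nu$. Apply $\Phi_\lambda\otimes\Phi_\mu$ to it and multiply. The resulting function $F\in R_{\widehat\lambda}\cdot R_{\widehat\mu}$ satisfies
$$
F(eK)=\sum_a(b_\lambda\otimes b_\mu)(u_a,u_a)>0 .
$$
So $F$ is a nonzero highest weight vector of weight $\widehat\nu$, and it generates $R_{\widehat\nu}$.
\end{proof}

\subsection{Restricted root systems of type $A$}

\begin{proof}[Proof of Theorem \ref{mainSym}(2)]
In the first three cases we have $R=S/(\delta-1)$, for square generic, symmetric and even skew-symmetric matrices respectively. The components of $R$ are the images of the $S_\lambda$, so the claim follows from Theorem \ref{main}. For spheres, the claim follows from Dougall's linearization formula for Gegenbauer polynomials \cite[Section 6.8]{AAR}, by \eqref{spherical} below.

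For $E_6/F_4$ we use standard facts on the Euclidean Jordan algebra $\JJ$ of Hermitian $3\times3$ octonion matrices \cite{FK}. The group $G$ acts on $\JJ_\CC$, preserving the cubic norm on $\JJ_\CC$ and on its dual, and $K_0=\operatorname{Aut}\JJ$ is connected. We identify $\JJ^*$ with $\JJ$ by the trace form. The diagonal idempotents $e_1,e_2,e_3$ have $A$-weights $\epsilon_1,\epsilon_2,\epsilon_3$ with sum zero, and the other $A$-weights of $\JJ$ are $(\epsilon_i+\epsilon_l)/2$. The representations occurring in $R$ are those generated by the highest weight vectors $e_1^a\otimes e_3^b\in\Sym^a\JJ_\CC\otimes\Sym^b\JJ_\CC^*$. The corresponding weight of $\SL_3$ is $a\epsilon_1-b\epsilon_3$.

Let $V_1,V_2,V_3$ be the representations of $G$ with highest weights $\lambda^*,\mu^*,\nu$, where $*$ denotes the dual. Write their highest weight vectors as $v_i=e_1^{a_i}\otimes e_3^{b_i}$. We must show that $R_\nu\subseteq R_\lambda\cdot R_\mu$ if and only if the three corresponding representations of $\SL_3$ admit a nonzero invariant trilinear form.

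Suppose that they do. Then there is an $\SL_3$-invariant polynomial in vectors $x_1,x_2,x_3$ and covectors $y_1,y_2,y_3$, of degree $(a_i,b_i)$ in $(x_i,y_i)$, that does not vanish on the locus where all $\langle x_i,y_i\rangle=0$. By the first fundamental theorem, we may take it to be a monomial in the pairings $\langle x_i,y_l\rangle$ with $i\neq l$ and the determinants $\det(x_1,x_2,x_3)$ and $\det(y_1,y_2,y_3)$. Replace the pairings by the trace form and the determinants by the polarized norm. This gives a $G$-invariant trilinear form $T$ on $V_1\times V_2\times V_3$. For $k_i\in K_0$, the number $T(k_1v_1,k_2v_2,k_3v_3)$ is the value of the new monomial at the primitive idempotents $x_i=k_ie_1$ and $y_i=k_ie_3$.

Every factor of this monomial is nonnegative there. Indeed, the cone of squares in $\JJ$ is self-dual and is preserved by the adjugate $x\mapsto x^\#$, and the polarized norm of three primitive idempotents is a positive multiple of $\langle(x_1+x_2)^\#,x_3\rangle$. No factor vanishes identically, since $K_0$ is transitive on primitive idempotents and these span $\JJ$. The factors are real analytic functions on the connected manifold $K_0^3$, so their product does not vanish identically either. For the $K$-fixed vectors $z_i=\int_{K_0}kv_i\,dk$ we conclude that $T(z_1,z_2,z_3)>0$. Use $z_1,z_2$ to identify $V_1^*,V_2^*$ with $R_\lambda,R_\mu$. Then $T$ gives an equivariant map $V_3\to R_\lambda\otimes R_\mu\to R$, and the image of $z_3$ is positive at $eK$. Hence $R_\nu\subseteq R_\lambda\cdot R_\mu$.

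Conversely, suppose that $R_\nu\subseteq R_\lambda\cdot R_\mu$, so that $V_1\otimes V_2\otimes V_3$ has a nonzero $G$-invariant. The centre of $G$ acts on $\JJ_\CC$ by cube roots of unity, so the sum of the three $\SL_3$-weights lies in the root lattice. Write these weights as decreasing triples $f,g,h$ with sum zero. The highest weight of $V_3^*$ minus that of $V_1$ is a weight of $V_2$. By the description of the weights of $\JJ$, every $A$-weight of $V_2$ has its coordinates in $[g_3,g_1]$. Therefore
$$
f_i+g_3+h_{4-i}\leq0\leq f_i+g_1+h_{4-i}\qquad(i=1,2,3),
$$
and the same holds after permuting $f,g,h$. These are all the Horn inequalities for $n=3$. Together with the root lattice condition, they imply that the $\SL_3$-invariant exists \cite{KT,Fu}.
\end{proof}

\subsection{Jack polynomials}
We recall the link with spherical functions, due to Ruitenburg \cite{Ru}. Give each $R_\lambda^*$ an inner product invariant under the compact form of $G$ that contains $K_0$. Let $z_\lambda\in R_\lambda^*$ be a unit vector proportional to evaluation at $eK$, and let $\varphi_\lambda(g)=(gz_\lambda,z_\lambda)$ be the spherical function. Decomposing the $K$-fixed vector $z_\lambda\otimes z_\mu$ gives
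\begin{equation}\label{spherical}
\varphi_\lambda\varphi_\mu=\sum_\nu\|\pr_\nu(z_\lambda\otimes z_\mu)\|^2\,\varphi_\nu ,
\end{equation}
where $\pr_\nu$ is the projection onto the isotypic component of type $R_\nu^*$. This projection is nonzero exactly when some element of the $R_\nu$-isotypic part of $R_\lambda\otimes R_\mu$ multiplies to a function that is nonzero at $eK$. Since $G$ acts transitively, the coefficient of $\varphi_\nu$ is positive if and only if $R_\nu\subseteq R_\lambda\cdot R_\mu$.

\begin{proof}[Proof of Corollary \ref{jack}]
Choose $n\geq|\lambda|+|\mu|$. For $\GL_n/\Or_n$ and $\GL_{2n}/\Sp_{2n}$, the ring $R$ is the ring $S[\delta^{-1}]$ of Section \ref{localization}. The spherical function attached to $S_\lambda$ is a positive multiple of $P^{(\alpha)}_\lambda$ in $n$ variables, with $\alpha=2$ and $\alpha=1/2$ respectively \cite[Chapter VII, \S\S3 and 6]{Ma}. The claim follows from \eqref{spherical} and Theorem \ref{main}.
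\end{proof}

\begin{remark}
The positivity in our argument comes from a real form of a group, so it is available only for special values of $\alpha$. We do not prove Stanley's conjecture itself, which asserts that the suitably normalized structure constants are polynomials in $\alpha$ with nonnegative integer coefficients. Outside type $A$, we do not determine the exact products $R_\lambda\cdot R_\mu$.
\end{remark}

\end{document}
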